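\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\psum}{\sideset{}{'}\sum}

\title{\bf Finite Size Corrections in the Spiked Wigner Model\\ at Every Signal-to-Noise Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
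\maketitle

\begin{abstract}
We determine the finite-size correction to the replica-symmetric formula in the rank-one spiked Wigner model, for every bounded prior and every signal-to-noise ratio. When the replica-symmetric potential has a unique nondegenerate maximizer, the Kullback--Leibler divergence between the planted and null models has an expansion to all orders in $1/N$. This includes symmetric priors above the reconstruction threshold, a case left open by El Alaoui, Krzakala and Jordan, where an extra $\log 2$ appears. In all other cases the correction diverges, and we find its leading term with the exact constant. It is of order $\sqrt N$ at a first-order transition, $\log N$ at an ordinary continuous threshold, $N^{1/3}$ at a critical endpoint, and $N^{1/5}$ at a tricritical point, where the constant involves integrated Brownian motion. Higher degeneracies are covered as well. The main tool is a heat inequality for a Parisi-type functional, which yields overlap concentration close to these transitions.
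\end{abstract}

\section{Introduction}

The free energy of the spiked Wigner model converges to a one-dimensional variational formula, the replica-symmetric ($\RS$) formula \citep{barbier,kxz,lm}. Depending on the prior, this formula has continuous transitions, first-order transitions, and special points where one kind turns into the other \citep{lkz}. We ask how far a system of size $N$ is from its limit.

The closest earlier result is the main theorem of \citet{ekj17}. It identifies a correction of constant order to the Kullback--Leibler divergence, with error $O(N^{-1/2})$, under two restrictions. The signal-to-noise ratio must avoid all phase transitions, and above the reconstruction threshold the prior must not be symmetric. Later work developed the fluctuation theory below the threshold \citep{ekj20,cll,chl}, and a central limit theorem for overlaps under similar restrictions \citep{ccm}. At a transition, sharp results are available under the null model for two priors. For the Rademacher prior, \citet{dh} proved that the critical log-likelihood ratio is asymptotically normal with mean $-\frac1{12}\log N$ and variance $\frac16\log N$. Their proof is a comparison with the spherical prior, for which see \citet{jkop}.

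We remove both restrictions. The correction turns out to be decided by the number of maximizers of the $\RS$ potential, their order of degeneracy, and whether they lie at the origin.

\subsection{Setup and summary of the results}

Let $P\ne\delta_0$ be a probability measure on $[-b,b]$, and let $\lambda>0$. Under $\P_\lambda$ one observes
\[
Y_{ij}=\sqrt{\lambda/N}\,x_i^*x_j^*+W_{ij},\qquad 1\le i<j\le N,
\]
where the $x_i^*\sim P$ and $W_{ij}\sim\mathcal N(0,1)$ are independent. Put $D_N=D_{\KL}(\P_\lambda,\P_0)$. The object of this paper is
\[
C_N=D_N-N\phi_{\RS}(\lambda),
\]
where $\phi_{\RS}=\lim D_N/N$ is recalled below. Theorem~\ref{thm:reg} expands $C_N$ to all orders at \emph{regular} values of $\lambda$. Theorem~\ref{thm:sing} gives its leading term at all remaining values.

The letters $K,c$ denote positive constants that may change from line to line. They depend only on $P$, $\lambda$ and integers that are held fixed. We take $N$ large and write $L=\log N$.

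\subsection{Background}

\paragraph{The $\RS$ formula.}
Let $x^*\sim P$ and $y_\rho=\rho x^*+B_\rho$, with $B$ a Brownian motion. Let $\la\cdot\ra_\rho$ be the posterior average given $y_\rho$, and $m_\rho=\la x\ra_\rho$. Define
\[
\psi(\rho)=\E\log\int e^{y_\rho x-\rho x^2/2}\,dP(x),\qquad
F(q)=\psi(\lambda q)-\frac{\lambda q^2}4,\qquad \phi_{\RS}=\max_{q\ge0}F(q).
\]
Gaussian integration by parts shows that $\psi$ is smooth on $[0,\infty)$, that $g(\rho):=2\psi'(\rho)=\E m_\rho^2$, and that $g'(\rho)=\E(\la x^2\ra_\rho-m_\rho^2)^2$.

\paragraph{The maximizers.}
Let $\cM$ be the set of maximizers of $F$. Since $F'(0)\ge0$, every $q\in\cM$ is a critical point, that is, $q=g(\lambda q)$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:order}
The set $\cM$ is finite. For each $q^*\in\cM$ there are an integer $p\ge2$ and $c_*>0$ such that
$F(q)=\phi_{\RS}-c_*(q-q^*)^p+O(|q-q^*|^{p+1})$ as $q\to q^*$.
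\end{lemma}

We call $\lambda$ \emph{regular} if $\cM=\{q^*\}$ and $p=2$, and \emph{singular} otherwise. If $q^*>0$ then $p$ is even. If $\cM=\{0\}$ and $p\ge3$, then $P$ is centered and $\lambda(\E x^{*2})^2=1$. In that case we always rescale the prior so that $\E x^{*2}=\lambda=1$.

\section{Main results}

\subsection{Finite size corrections at regular values}

With $\rho=\lambda q^*$, let
\begin{equation}\label{eq:a}
a(0)=\E\la x^2\ra_\rho^2-q^{*2},\qquad a(1)=\E\la x^2\ra_\rho m_\rho^2-q^{*2},\qquad a(2)=\E m_\rho^4-q^{*2},
\end{equation}
and $\mu_1=\lambda(a(0)-2a(1)+a(2))$, $\mu_2=\mu_1-\lambda(a(1)-a(2))$. Since $F''(q^*)=\lambda(\mu_1-1)/2$, we have $\mu_2\le\mu_1<1$ at regular $\lambda$. Put
\[
\psi_{\RS}=\frac14\Big(\log(1-\mu_1)-2\log(1-\mu_2)+\lambda\frac{4a(1)-3a(2)}{1-\mu_1}-\lambda\big(a(0)+q^{*2}\big)\Big).
\]

\begin{theorem}\label{thm:reg}
If $\lambda$ is regular, there are real numbers $\psi_1,\psi_2,\dots$ such that for every $k\ge0$,
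\[
C_N=\psi_{\RS}+\ind\{P\text{ is symmetric and }q^*>0\}\log2+\sum_{j=1}^k\frac{\psi_j}{N^j}+O\Big(\frac1{N^{k+1}}\Big).
\]
\end{theorem}

The hypotheses of \citet[Theorem 2]{ekj17} imply that $\lambda$ is regular and that the indicator vanishes. In their range, Theorem~\ref{thm:reg} improves the error from $N^{-1/2}$ to $N^{-1}$ and continues the expansion. The expression $\psi_{\RS}$ is theirs, except for the term $-\lambda q^{*2}/4$, which is missing from their formula. That it is needed can be seen from $P=\delta_1$, where $D_N=\lambda(N-1)/4$ and all $a(i)$ vanish.

\subsection{Finite size corrections at singular values}

The answers are expressed through the scalar process
\[
U(q)=\int_0^{\lambda q}\big(m_\rho x^*-\tfrac12m_\rho^2\big)\,d\rho,\qquad\text{which has mean }\psi(\lambda q).
\]

\begin{theorem}\label{thm:sing}
If $\lambda$ is singular, exactly one of the following cases occurs.
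\begin{itemize}
\item[(i)] $|\cM|\ge2$. Let $(G_q)_{q\in\cM}$ be centered Gaussian with the covariance of $(U(q))_{q\in\cM}$. Then
\[
C_N\sim\sqrt N\;\E\max_{q\in\cM}G_q .
\]
\item[(ii)] $\cM=\{q^*\}$, $q^*>0$ and $p\ge4$. Let $\varsigma=\frac\lambda2\sqrt{4a(1)-3a(2)}$ and $\xi\sim\mathcal N(0,1)$. Then
\[
C_N\sim N^{\frac{p-2}{2p-2}}\;\E\sup_{z\in\mathbb R}\big(\varsigma\xi z-c_*z^p\big).
\]
\item[(iii)] $\cM=\{0\}$ and $p\ge4$. With $B$ a standard Brownian motion,
\[
C_N\sim N^{\frac{p-3}{2p-3}}\;\E\sup_{z\ge0}\Big(\int_0^zB_w\,dw-c_*z^p\Big).
\]
\item[(iv)] $\cM=\{0\}$ and $p=3$. Then $C_N=\frac1{12}\log N+O(\sqrt{\log N})$.
\end{itemize}
The constants in (i)--(iii) are finite and positive.
\end{theorem}

In particular, $C_N$ is bounded if and only if $\lambda$ is regular. We do not determine the lower-order terms at singular values, and we do not expect the error term in (iv) to be optimal.

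\paragraph{Examples.}
Case (iv) contains the Rademacher prior at $\lambda=1$. Case (i) occurs at the reconstruction threshold of any centered prior for which this threshold lies strictly below the spectral one, such as a sufficiently sparse Rademacher prior. Case (ii) with $p=4$ describes the endpoint of a line of first-order transitions.

For (iii), take the centered two-point prior of unit variance with weights $\frac12\pm\frac1{\sqrt{12}}$, whose special role is known \citep{barbier,lm}. Up to a sign, its atoms satisfy $x^2=1+\sqrt2x$. The posterior variance is therefore $V=1+\sqrt2m-m^2$, and $m$ is a martingale with $d[m]=V^2d\rho$. It\^o's formula gives
\[
g''=6(\E V^2-\E V^3)\le6\big(g'-g'^{3/2}\big),\qquad g'(0)=1,\quad g''(0)=0,\quad g'''(0)=-18 .
\]
So $g'\le1$. At $\lambda=1$ the potential is thus concave, with $F(q)=-\frac38q^4+O(q^5)$. By Brownian scaling,
\[
D_{\KL}(\P_1,\P_0)\sim(8/3)^{3/5}\,N^{1/5}\;\E\sup_{z\ge0}\Big(\int_0^zB_w\,dw-z^4\Big).
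\]

\paragraph{Origin of the formulas.}
In (i)--(iii), $D_N$ behaves like the expected maximum of the random potential $\sum_{i\le N}U_i(q)-N\lambda q^2/4$, where the $U_i$ are independent copies of $U$. This resembles the random-field Curie--Weiss model \citep{ap} and the random-field description of glassy critical points in physics \citep{fp}. Note that $U$ is the scalar log-likelihood ratio \emph{minus its martingale part} $\int m\,dB$. Keeping that part would give the wrong exponents, and much of the proof consists in removing it.

\section{Overlap convergence near a transition}\label{sec:overlap}

We use the observations $Y^t_{ij}=tx_i^*x_j^*/\sqrt N+W_{ij}(t)$ and $y_r=rx^*+B_r\in\mathbb R^N$, where $W$ and $B$ are independent Brownian motions. Write $\P,\E$ for this model, and $\E_0$ for the null model, in which the drifts are absent. Let
\[
Z(t,r,y)=\int\exp\Big(\sum_{i<j}\Big(\frac{Y^t_{ij}x_ix_j}{\sqrt N}-\frac{tx_i^2x_j^2}{2N}\Big)+y\cdot x-\frac r2|x|^2\Big)dP^{\otimes N}(x),\qquad f(t,r)=\log Z(t,r,y_r).
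\]
Thus $f(t,r)$ is the log-likelihood ratio of $(Y^t,y_r)$, and $D_N=\E f(\lambda,0)$. We write $\la\cdot\ra_{t,r}$ for the average over independent posterior samples $x^1,x^2,\dots$, and $R_{l,l'}=R(x^l,x^{l'})=x^l\cdot x^{l'}/N$. By the Nishimori property, $x^*$ may be treated as one more sample. Throughout,
\[
\tau=\lambda-t,\qquad \Phi_t(q)=f(t,\tau q)-\frac{N\tau q^2}4 .
\]
Then $\E\Phi_0(q)=NF(q)$ and $\E\Phi_\lambda(q)=D_N$.

Let $\gamma=\frac{p-3}{p-2}$ if $\cM=\{0\}$ and $p\ge3$, and $\gamma=1$ otherwise. Fix a small constant $c_0$ and a large constant $K_0$. For $\sigma\in(0,\lambda]$, call $q\ge0$ \emph{$\sigma$-admissible} if either $q\in\cM$, or $\cM=\{q^*\}$, $p\ge3$ and $|q-q^*|\le c_0\sigma^{1/(p-2)}$. Set
\[
\alpha_\sigma=c_0\sigma^\gamma,\qquad \Gamma=\Gamma(q,\sigma)=K_0\Big(L+\frac{N\alpha_\sigma F'(q)^2}\sigma\Big).
\]

\begin{theorem}\label{thm:conc}
If $0<\sigma\le\tau$ and $q$ is $\sigma$-admissible, then for all $w>0$,
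\[
\E\big\la\ind\{|R_{1,2}-q|\ge3w\}\big\ra_{t,\tau q}\le4\exp\big(\Gamma-N\alpha_\sigma\tau w^2/8\big).
\]
\end{theorem}

This requires neither asymmetry of $P$ nor regularity of $\lambda$. The proof is in Section~\ref{sec:main}.

\section{The interpolation method}

\subsection{The Guerra interpolation}

The matrix channel has covariance kernel $\frac1N\sum_{i<j}x_ix_jx_i'x_j'=\frac N2R(x,x')^2+O(1)$. Gaussian integration by parts and the Nishimori property give the sum rule of \citet{guerra01}, in the form used by \citet{kxz}:
\begin{equation}\label{eq:guerra}
\frac d{dt}\E f(t,\rho-tq)=\frac N4\E\big\la(R_{1,2}-q)^2\big\ra_{t,\rho-tq}-\frac{Nq^2}4+O(1).
\end{equation}
It holds for every prior on $[-b,b]^N$, product or not. We also use the inequality of \citet{kahane}. If $G_1,G_2$ are centered Gaussian processes with $\Cov G_1\ge\Cov G_2-K$ pointwise, and $\mu$ is a finite measure, then
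\begin{equation}\label{eq:kahane}
\E\log\int e^{G_1-\Var G_1/2}d\mu\le\E\log\int e^{G_2-\Var G_2/2}d\mu+K/2 .
\end{equation}
These two facts reduce $D_N$ to the maximum of $\Phi_t$ at an earlier time. The upper bound below is the fixed-overlap bound of \citet{ek18}, run for all overlaps at once.

\begin{proposition}\label{prop:var}
Let $\tau\ge1/N$, $h=(N\tau)^{-1/2}$ and $\cG=h\mathbb Z\cap[0,b^2+h]$. For any $q_1,\dots,q_J\ge0$,
\[
\E\max_{j}\E\big[\Phi_t(q_j)\,\big|\,x^*,Y^t\big]-\log J-K\;\le\;D_N\;\le\;\E\log\sum_{q\in\cG}e^{\Phi_t(q)}+K .
\]
\end{proposition}

\begin{proof}
Let $j=j(x^*,Y^t)$ attain the maximum on the left. Given $Y^t$, the likelihood ratio of $Y^\lambda-Y^t$ is a mixture of its likelihood ratios given $(Y^t,j)$. Hence revealing $j$ increases $D_N-\E f(t,0)$ by at most $\log J$. Apply \eqref{eq:guerra}, with $q=q_j$, to the law of $x^*$ given $(Y^t,j)$. It shows that the conditional divergence of $Y^\lambda-Y^t$ from the null is at least that of $y_{\tau q_j}$, minus $N\tau q_j^2/4+K$. By Gibbs' inequality, the divergence of $y_{\tau q_j}$ is at least $\E[f(t,\tau q_j)-f(t,0)\mid Y^t,j]$. This proves the lower bound.

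For the upper bound, condition on $(x^*,Y^t)$, and let $\mu_t$ be the measure whose total mass defines $Z(t,0,0)$. Let $G(x)$ be the centered Gaussian part of the exponent contributed by $Y^\lambda-Y^t$. Let $m(x)$ be the point of $h\mathbb Z$ nearest to $R(x,x^*)$, and write $m=eq$ with $q=|m|$ and $e=\pm1$. The planted part of the exponent is at most $N\tau(mR(x,x^*)-m^2/2)+1$. With $\beta$ an independent Brownian motion, take
\[
G_1=G+\beta(N\tau q^2/2),\qquad G_2=e\,B_{\tau q}\cdot x,\qquad d\mu=\exp\big(N\tau(mR(x,x^*)-q^2/4)\big)d\mu_t .
\]
Then $\Cov G_1-\Cov G_2=\frac{N\tau}2\big(R(x,x')-ee'\min(q,q')\big)^2+O(1)$. By Jensen's inequality in $\beta$, the left side of \eqref{eq:kahane} is at least $\E[f(\lambda,0)\mid x^*,Y^t]-1$. The integral on the right side is at most
\[
\sum_{q\in\cG}\exp(-N\tau q^2/4)\big(Z(t,\tau q,y_{\tau q})+Z(t,\tau q,-y_{\tau q})\big).
\]
Finally, $Z(t,r,-y_r)/Z(t,r,y_r)$ is a positive $\P$-martingale in $r$ started at $1$. By the maximal inequality, the logarithm of one plus its supremum has bounded mean.
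\end{proof}

\subsection{A tilted free energy}

Fix $t$, points $r_j\ge0$ and reals $\alpha_j$ with $\sum_j\alpha_j=0$. Put $\zeta=\sum_j\alpha_j\ind_{(0,r_j]}$ and assume $|\zeta|\le\frac12$. Take $\bar r>\max r_j$ and $X(\bar r,y)=\log Z(t,\bar r,y)$. Going backwards, whenever $n=1+\zeta$ is constant on $(\rho,\rho']$, set
\begin{equation}\label{eq:rec}
X(\rho,y)=\frac1n\log\E_B\exp\big(nX(\rho',y+B_{\rho'-\rho})\big),\qquad\text{and finally}\qquad\cP=\log\E_0e^{X(0,0)} .
\end{equation}
This is the recursion of \citet{guerra03}, with a non-monotone parameter close to $1$. The next lemma adapts the control representation of \citet{ac}. It turns $\cP$ into the value of a risk-sensitive estimation problem, in the sense of \citet{whittle}. Let $\cF_\rho$ be generated by $Y^t$ and $(y_r)_{r\le\rho}$, and let $u(v)=v\cdot x^*-|v|^2/2$.

\begin{lemma}\label{lem:tilt}
There is an adapted process $v$ such that $d\Q=\exp(\int\zeta\,u(v_\rho)d\rho-\cP)\,d\P$ is a probability measure and $v_\rho=\E_\Q[x^*\mid\cF_\rho]$. If $\zeta\ge0$, then
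\begin{equation}\label{eq:opt}
\E\exp\int\zeta\,u(v'_\rho)\,d\rho\le e^{\cP}\qquad\text{for every bounded adapted }v' .
\end{equation}
Let $R_j$ be the overlap of two conditionally independent samples from $\Q(x^*\in\cdot\mid\cF_{r_j})$. Then
\begin{equation}\label{eq:der}
\partial_{r_j}\cP=\frac{N\alpha_j}2\E_\Q R_j,\qquad\partial_t\cP=\frac N4\sum_j\alpha_j\E_\Q R_j^2+O\Big(\sum_j|\alpha_j|\Big).
\end{equation}
If there are just two points $r_0\ne r_1$, and $\alpha_1=-\alpha_0=\alpha\in(0,\frac12]$, then
\begin{equation}\label{eq:second}
\partial_{r_1}^2\cP\ge\frac{\alpha^2N^2}4\Var_\Q(R_1).
\end{equation}
\end{lemma}

\begin{proof}
The $y$-derivatives of $X$ are bounded, and $\partial_\rho X+\frac12\Delta X+\frac{1+\zeta}2|\nabla X|^2=0$. For bounded adapted $v'$, let $\xi_\rho=y_\rho+\int_0^\rho\zeta v'$. It\^o's formula gives
\[
dX(\rho,\xi_\rho)-\frac\zeta2|v'|^2d\rho=\nabla X\cdot dy-\frac12|\nabla X|^2d\rho-\frac\zeta2|\nabla X-v'|^2d\rho .
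\]
By the definition of $Z$,
\[
\exp\Big(X(\bar r,\xi_{\bar r})-\int\frac\zeta2|v'|^2\Big)=Z(t,\bar r,y_{\bar r})\,\E\Big[\exp\int\zeta\,u(v')\,\Big|\,\cF_{\bar r}\Big].
\]
Taking $\E_0$ proves \eqref{eq:opt}. Now choose the feedback $v_\rho=\nabla X(\rho,\xi_\rho)$. The same two identities show that $\Q$ is a probability measure, whose density on $\cF_{\bar r}$ with respect to the null is $\exp(X(0,0)-\cP+\int v\cdot dy-\frac12\int|v|^2)$. So under $\Q$ the process $(\rho,\xi_\rho)$ has generator $\cA=\partial_\rho+\frac12\Delta+(1+\zeta)\nabla X\cdot\nabla$, and its transition kernels are the tilted Gaussian measures in \eqref{eq:rec}. Differentiating the equation for $X$ gives $\cA\nabla X=0$ and $\cA\nabla_YX=0$, where $\nabla_Y$ is the gradient in $Y^t$. Comparing the values at $\bar r$, we see that along $\xi$ these two gradients are the conditional $\Q$-means of $x^*$ and of $(x_i^*x_j^*/\sqrt N)_{i<j}$.

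\emph{Derivative in $t$.} Let $T=\partial_tX+\frac12\Delta_YX+\frac12|\nabla_YX|^2$, so that $\partial_t\cP=\E_\Q T(0,0)$. We have $T=0$ at $\bar r$, and $\cA T=-\frac\zeta2|\nabla\nabla_YX|^2=-\frac\zeta2\cA|\nabla_YX|^2$. Since $\sum\alpha_j=0$, this gives $\partial_t\cP=\frac12\sum_j\alpha_j\E_\Q|\nabla_YX(r_j,\xi_{r_j})|^2$, which is the stated formula.

\emph{Derivatives in $r_j$.} Let $n$ be the value of $1+\zeta$ to the left of $r_j$. Let $X^+$ be the solution to the right of $r_j$, continued leftwards with coefficient $n-\alpha_j$. For $\rho$ slightly below $r_j$, we have $e^{nX(\rho,y)}=\E_Be^{nX^+(r_j,\,y+B_{r_j-\rho})}$. Differentiating in $r_j$ applies $\mathcal D=\partial_\rho+\frac12\Delta$ under the expectation. With $h=|\nabla X^+|^2$,
\[
\mathcal De^{nX^+}=\frac{n\alpha_j}2he^{nX^+},\qquad
\mathcal D\big(he^{nX^+}\big)=\Big(\frac{n\alpha_j}2h^2+|\nabla^2X^+|^2+2\alpha_j\nabla X^+\cdot\nabla^2X^+\nabla X^+\Big)e^{nX^+},
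\]
where matrices carry the Frobenius norm. Each earlier step of \eqref{eq:rec} averages a first derivative under $\Q$, which proves \eqref{eq:der}. These formulas are continuous when two points cross, so $\cP$ is $C^1$.

Each step also averages the second derivative, and adds its exponent times the conditional variance of the first. In the two-point case all exponents to the left of $r_1$ are at least $1$. Hence, with everything evaluated at $(r_1,\xi_{r_1})$,
\[
\partial_{r_1}^2\cP\ge\frac\alpha2\E_\Q|\nabla^2X|^2+\alpha^2\E_\Q\,v\cdot\nabla^2Xv+\frac{\alpha^2}4\Var_\Q|v|^2 .
\]
Let $\Sigma_\rho=\Cov_\Q(x^*\mid\cF_\rho)$. The martingale $v$ has bracket $\int(\nabla^2X)^2$, so $\Sigma_\rho=\E_\Q[\Sigma_{\bar r}+\int_\rho^{\bar r}(\nabla^2X)^2\mid\cF_\rho]$. On the other hand $\cA\nabla^2X=-(1+\zeta)(\nabla^2X)^2$, and $\nabla^2X=\Sigma$ at $\bar r$. Thus $\nabla^2X\succeq\Sigma/2$. Since $\alpha\le\frac12$ and
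$N^2\Var_\Q R_1=\E_\Q|\Sigma|^2+2\E_\Q\,v\cdot\Sigma v+\Var_\Q|v|^2$, we obtain \eqref{eq:second}.
\end{proof}

We move the points along the lines $r_j=\tau q_j$ and define $\cW_t=\cP-\sum_j\alpha_jN\tau q_j^2/4$. By \eqref{eq:der},
\begin{equation}\label{eq:sumrule}
\frac{d\cW_t}{dt}=\frac N4\sum_j\alpha_j\E_\Q(R_j-q_j)^2+O\Big(\sum_j|\alpha_j|\Big).
\end{equation}
We write $\cW_t(\alpha;q_1,q)$ for the two-point case with coefficient $\alpha\in(0,\frac12]$ at $q_1$ and $-\alpha$ at $q$.

\paragraph{The initial value.}
At $t=0$ the recursion factorizes over the sites. For a single site, put $\epsilon=\int|\zeta|$ and suppose $\epsilon\le1$. The density of $\Q$ is $1+O(\epsilon)$, so $|v-m|\le K\epsilon$. Since $u(v)-u(m)=(v-m)(x^*-m)-(v-m)^2/2$, the variable $\int\zeta(u(v)-u(m))$ is $O(\epsilon^2)$ and has mean $O(\epsilon^3)$. Expanding $\log\E\exp\int\zeta u(v)$, we get
\begin{equation}\label{eq:init}
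\frac{\cW_0}N=\sum_j\alpha_jF(q_j)+\frac12\Var\Big(\sum_j\alpha_jU(q_j)\Big)+O\big(\min(\epsilon^2,\epsilon^3)\big).
\end{equation}
For $\epsilon>1$ this holds trivially. Let $\chi=\min(1,q+q')$ if $\cM=\{0\}$, and $\chi=1$ otherwise. We have $\E u(m_\rho)^2\le Kg(\rho)$, and $g(\rho)\le K\rho$ for a centered prior. Hence
\begin{equation}\label{eq:init2}
\Var\big(U(q')-U(q)\big)\le K\chi(q'-q)^2,\qquad\frac{\cW_0(\alpha;q',q)}{\alpha N}\le F(q')-F(q)+K\alpha\chi(q'-q)^2 .
\end{equation}

\paragraph{Comparison with Laplace transforms.}
Order the points increasingly. Let $\zeta_j$ be the value of $\zeta$ on $(r_{j-1},r_j]$, and $\Delta_jf=f(t,r_j)-f(t,r_{j-1})$. Put $V_j=\exp(X(r_j,y_{r_j})-f(t,r_j))$. After a change of measure, \eqref{eq:rec} says that $V_{j-1}$ is the $L^{1+\zeta_j}$ norm of $V_j\exp(\frac{\zeta_j}{1+\zeta_j}\Delta_jf)$ under $\P(\cdot\mid\cF_{r_{j-1}})$. The last $V_j$ equals $1$, and the first has mean $e^{\cP}$. By monotonicity of norms, if $[n_-,n_+]\subset(0,\infty)$ contains $1$ and all the $1+\zeta_j$, then
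\begin{equation}\label{eq:sand}
\frac1{n_-}\log\E e^{n_-S}\le\cP\le\frac1{n_+}\log\E e^{n_+S},\qquad S=\sum_j\frac{\zeta_j}{1+\zeta_j}\Delta_jf .
\end{equation}
For two points, the left inequality and Jensen's inequality give, with $\pm$ the sign of $q_1-q$,
\begin{equation}\label{eq:two}
\log\E\exp\Big(\frac\alpha2\big(\Phi_t(q_1)-\Phi_t(q)\big)\Big)\le\frac{1\pm\alpha}2\,\cW_t(\alpha;q_1,q)+\alpha^2N\tau|q_1^2-q^2| .
\end{equation}

\subsection{The main estimate: a heat inequality}\label{sec:main}

The next bound is in the spirit of the Hamilton--Jacobi approach of \citet{mourrat}, and of the study of moments of partition functions by \citet{tal07}. Its useful feature is that the error is only logarithmic in $N$.

\begin{proposition}\label{prop:heat}
For $t<\lambda$, $\alpha\in(0,\frac12]$ and $q,q_1\ge0$,
\begin{equation}\label{eq:heat}
\cW_t(\alpha;q_1,q)\le\alpha N\sup_{q'\ge0}\Big\{F(q')-F(q)+K\alpha\chi(q'-q)^2-\frac\tau4(q'-q_1)^2\Big\}+KL .
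\end{equation}
If $\sigma\le\tau$ and $q$ is $\sigma$-admissible, then
\begin{equation}\label{eq:heat2}
\cW_t(\alpha_\sigma;q_1,q)\le\frac{\alpha_\sigma N\sigma}4(q_1-q)^2+\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cP(t,r)$ be the two-point functional with $r_0=(\lambda-t)q$ and $r_1=r$. By \eqref{eq:der}, the point $r_0$ contributes $\frac{\alpha N}4\E_\Q(2qR_0-R_0^2)\le\alpha Nq^2/4$ to its $t$-derivative. By \eqref{eq:der} and \eqref{eq:second}, the point $r_1$ contributes
\[
\frac{\alpha N}4\E_\Q R_1^2\le\frac{\partial_r^2\cP+(\partial_r\cP)^2}{\alpha N}.
\]
So $\mathcal L=\exp(\cP-\alpha Ntq^2/4-Kt)$ satisfies $\partial_t\mathcal L\le\partial_r^2\mathcal L/(\alpha N)$ off the line $r=r_0$, across which it is $C^1$. It grows at most exponentially in $r$, and $\partial_r\mathcal L\ge0$. Its even extension to $r\in\mathbb R$ is therefore a distributional subsolution of the heat equation. Consequently,
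\[
\mathcal L(t,r)\le2\sqrt{\frac{\alpha N}{4\pi t}}\int_0^\infty\exp\Big(\cP(0,\rho)-\frac{\alpha N(\rho-r)^2}{4t}\Big)d\rho .
\]
The function $\cP(0,\cdot)$ is $\alpha Nb^2/2$-Lipschitz. Splitting the integral at $|\rho-r|=4b^2t$ bounds the right side by $K\sqrt N$ times the supremum of the integrand. Now put $r=\tau q_1$ and $\rho=\lambda q'$. Then \eqref{eq:heat} follows from \eqref{eq:init2} and
\[
\lambda q'^2-\frac{(\lambda q'-\tau q_1)^2}t-\tau q_1^2=-\frac{\lambda\tau}t(q'-q_1)^2\le-\tau(q'-q_1)^2 .
\]

Since $(q'-q)^2\le2(q'-q_1)^2+2(q_1-q)^2$, the bound \eqref{eq:heat2} will follow from
\begin{equation}\label{eq:adm}
F(q')-F(q)+K\alpha_\sigma\chi(q'-q)^2\le\frac\sigma8(q'-q)^2+\frac{4F'(q)^2}\sigma\qquad(q'\ge0).
\end{equation}
For admissible $q$ we have $F(q')-F(q)\le|F'(q)||q'-q|$. This is clear if $q\in\cM$. Otherwise $F$ is concave on a neighborhood of $q^*$, and is below $F(q)$ outside it when $c_0$ is small. Hence \eqref{eq:adm} holds whenever $K\alpha_\sigma\chi\le\sigma/16$. For small $c_0$ this covers the case $\gamma=1$, and also the range $q'\le2\sigma^{1/(p-2)}$ when $\gamma<1$. In the remaining range, $F(q')-F(q)\le-c\min(q'^p,q'^2)$ while $\alpha_\sigma\chi(q'-q)^2\le Kc_0\min(q'^p,q'^2)$. So the left side of \eqref{eq:adm} is negative there.
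\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Write $\alpha=\alpha_\sigma$, $h=\tau w/2$, $\theta=\alpha h$ and $\epsilon=\exp(\Gamma-\theta Nw/4)$. We must prove the bound $4\epsilon$. Let $\cP_\pm$ be the two-point functional with $q_1=q\pm w/2$. By \eqref{eq:heat2},
\begin{equation}\label{eq:ppm}
\cP_\pm\le\pm\theta Nq/2+\theta Nw/4+\Gamma .
\end{equation}

\emph{Upper tail.} For a standard Gaussian vector $z$, let $\ell_h(z)=\la\exp(\sqrt h\,z\cdot x-h|x|^2/2)\ra$. By \eqref{eq:rec}, $e^{\cP_+}=\E\|\ell_h\|_{1+\alpha}$, where the norm is in $z$. The Ornstein--Uhlenbeck operator with correlation $\sqrt\alpha$ maps $\ell_h$ to $\ell_\theta$. By the hypercontractivity theorem of \citet{nelson}, it is a contraction from $L^{1+\alpha}$ to $L^2$. Since $\|\ell_\theta\|_2^2=\la e^{\theta NR_{1,2}}\ra$, we obtain
\begin{equation}\label{eq:up}
\E\big\la e^{\theta N(R_{1,2}-q-w)}\big\ra^{1/2}\le\epsilon .
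\end{equation}
A probability is at most its square root, so $\E\la\ind\{R_{1,2}\ge q+w\}\ra\le\epsilon$.

\emph{Lower tail.} We first find an $\cF_{\tau q}$-measurable vector $\bar v$ such that
\[
\P(x^*\notin A)\le\epsilon,\qquad A=\{x:\bar v\cdot x-|\bar v|^2/2>N(q-w)/2\}.
\]
If $w>q$, take $\bar v=0$. Otherwise let $\bar v$ be the average over $[\tau q-h,\tau q]$ of the process $v$ attached to $\cP_-$. Concavity of $u$ gives $\E e^{-\theta u(\bar v)}\le e^{\cP_-}$, and the claim follows from \eqref{eq:ppm} and Markov's inequality.

Let $T=R(x^1-\bar v,x^2-\bar v)$. On $A\times A$ we have $T<R_{1,2}-q+w$. All moments $\la\ind_{A\times A}T^j\ra$ are nonnegative, because $T$ is a positive semidefinite kernel. Therefore
\[
\big\la\ind_{A\times A}\ind\{R_{1,2}\le q-3w\}\big\ra\le\big\la\ind_{A\times A}e^{\theta N(-T-2w)}\big\ra\le\big\la\ind_{A\times A}e^{\theta N(T-2w)}\big\ra\le\big\la e^{\theta N(R_{1,2}-q-w)}\big\ra .
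\]
By \eqref{eq:up}, the left side has mean at most $\epsilon$. The complement of $A\times A$ costs $2\epsilon$.
\end{proof}

\section{The cavity method}

In this section $\lambda$ is regular, $q=q^*$ and $r=\tau q$, and we prove Theorem~\ref{thm:reg}. We use the cavity method of \citet{tal11}, as adapted to this model by \citet{ekj17}. Higher-order cavity expansions for the Sherrington--Kirkpatrick model appear in \citet{bardina}. A quantity is called \emph{negligible} if it is $O(\exp(-N^c))$ uniformly in $t\in[0,\lambda]$.

\subsection{Preliminary bounds}

If $P$ is symmetric and $q>0$, we restrict every replica to the set $\{x:R(x,x^*)\ge-q/2\}$. Otherwise we impose no restriction. Let $\pi_t$ be the posterior mass of the allowed set. Let $\nu$ be the expectation of the restricted Gibbs average at $(t,r)$.

\begin{lemma}\label{lem:apriori}
For $l\in\{2,*\}$, the probability $\nu(|R_{1,l}-q|\ge N^{-1/5})$ is negligible. In the restricted case, $\E\log\pi_0$ and $\E\log(2\pi_\lambda)$ are negligible.
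\end{lemma}

\begin{proof}
Consider first the unrestricted posterior. For $t\le\lambda/2$, Theorem~\ref{thm:conc} gives the claim. Let $t\ge\lambda/2$. For $m\in N^{-1/2}\mathbb Z$, let $Z_m$ be the part of $Z(t,r,y_r)$ on which $m$ is the grid point nearest to $R(x,x^*)$. Write $m=e|m|$ with $e=\pm1$ ($e=1$ if $m=0$), and $\rho=r+t|m|$. On this part $r\,x\cdot x^*\le re\,x\cdot x^*$. Applying \eqref{eq:kahane} to the channel $Y^t$ as in Proposition~\ref{prop:var}, for the single value $m$, gives
\[
\E[\log Z_m\mid x^*]\le\sum_{i}\E_B\log\int\exp\big((B_\rho+\rho ex_i^*)x-\rho x^2/2\big)dP(x)-\frac{Ntm^2}4+K .
\]
The summands are bounded and i.i.d. Their mean is $\psi(\rho)$ if $e=1$. If $e=-1$, it is $\psi(\rho)$ minus the divergence between the laws of the scalar variables $y_\rho$ and $-y_\rho$. By convexity of the square and regularity of $\lambda$,
\[
\psi(\rho)-\frac{tm^2}4-\frac{\tau q^2}4\le F\Big(q+\frac t\lambda(|m|-q)\Big)\le\phi_{\RS}-c(|m|-q)^2 .
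\]
On the other hand, \eqref{eq:guerra} gives $\E f(t,r)\ge N(\phi_{\RS}+\tau q^2/4)-K$. By Gaussian concentration and bounded differences, $f(t,r)$, the sum above, and $\log Z_m$ given $x^*$ are all sub-Gaussian on the scale $\sqrt N$. Since $N^{3/5}\gg\sqrt N$, the event $||R_{1,*}|-q|\ge N^{-1/5}$ has negligible probability. If $P$ is not symmetric and $q>0$, the divergence above is positive near $\rho=\lambda q$, which also excludes $R_{1,*}\approx-q$. By the Nishimori property, the same statements hold for $R_{1,2}$.

Now let $P$ be symmetric and $q>0$. We claim that $\P(\pi_t\le\epsilon)\le K\epsilon$. Given the observations, let $w$ be the posterior mass of the set of $x^*$ for which $\pi_t\le\epsilon$. Draw $k>1+2b^2/q$ independent samples from the posterior conditioned on this set. Some pair must have overlap at least $-q/2$, since their sum has nonnegative squared norm. Each pair does so with probability at most $\epsilon/w$. Thus $w\le k^2\epsilon$, as claimed.

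It follows that events of negligible probability keep this property under $\nu$. This proves the statement on $R_{1,*}$, and the one on $\pi_0$. At $t=\lambda$ the posterior is symmetric, so $2\pi_\lambda=1+\la\ind\{|R_{1,*}|\le q/2\}\ra$.

It remains to exclude $R_{1,2}\approx-q$ under $\nu$. Let $T$ be the overlap of the projections of $x^1,x^2$ orthogonally to $x^*$, and let $\eta=q^2/\E x_1^{*2}\in(0,q]$. Outside an event of negligible probability $\epsilon_N$, we have $R_{1,2}=\pm q+o(1)$ and $T=R_{1,2}-\eta+o(1)$. Given $x^*$, the kernel $T$ is positive semidefinite. So for odd $j$,
\[
0\le\nu(T^j)\le(q-\eta/2)^j-q^j\nu(R_{1,2}<0)+2b^{2j}\epsilon_N .
\]
Taking $j$ to be a small power of $N$ finishes the proof.
\end{proof}

\subsection{The cavity equations}

Put $\varepsilon_l=x^l_N$, $\bar R_{ll'}=R_{l,l'}-q$ and $\bar R^-_{ll'}=\bar R_{ll'}-\varepsilon_l\varepsilon_{l'}/N$, where the indices range over $*,1,2,\dots$. Define $\nu_s$ by giving the interactions of the last spin the signal-to-noise ratio $st$, and its side information the ratio $r+(1-s)tq$. In the restricted case, we also omit the last coordinate from the constraint. By the proof of Lemma~\ref{lem:apriori}, $\nu_1$ and $\nu$ differ negligibly on bounded functions.

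Suppose an array is invariant under permutations of the indices outside a set $S\ni*$ of size $n+1$. With $\bullet$ any index outside $S$, define
\[
\psum_kh_k=\sum_{k\in S}h_k-nh_\bullet,\qquad\psum_{\{k,k'\}}h_{kk'}=\frac12\psum_k\ \psum_{k'\ne k}h_{kk'} .
\]
These sums do not change when $S$ is enlarged, and $\sum'_k1=1$. In the second sum, a pair with one index outside $S$ has weight $-n$, and a pair with two has weight $n(n+1)/2$. Gaussian integration by parts, which here does not use the Nishimori property, gives
\begin{equation}\label{eq:cav}
\frac d{ds}\nu_s(h)=t\psum_{\{k,k'\}}\nu_s\big(h\,\varepsilon_k\varepsilon_{k'}\bar R^-_{kk'}\big).
\end{equation}
In particular $\nu_s(|h|)\le K\nu_1(|h|)$. Under $\nu_0$ the $\varepsilon_l$ are independent of the other spins. They are distributed as the signal and posterior samples of the scalar channel at $\rho=r+tq$. Since $q=g(\rho)$, we have $\nu_0(\varepsilon_l\varepsilon_{l'}-q)=0$ and
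\[
A_{ll',kk'}:=\nu_0\big((\varepsilon_l\varepsilon_{l'}-q)\varepsilon_k\varepsilon_{k'}\big)=\kappa\ind\big\{\{l,l'\}=\{k,k'\}\big\}+d\,\big|\{l,l'\}\cap\{k,k'\}\big|+a(2),
\]
where $\kappa=a(0)-2a(1)+a(2)$ and $d=a(1)-a(2)$.

Consider the linear system $z_{ll'}-t\sum'_{\{k,k'\}}A_{ll',kk'}z_{kk'}=e_{ll'}$. Put $z_l=\sum'_{k\ne l}z_{lk}$ and $z_\circ=\frac12\sum'_lz_l$, and likewise for $e$. Summing the system once and twice gives
\begin{equation}\label{eq:tri}
\begin{aligned}
(1-t\kappa)z_{ll'}&=td(z_l+z_{l'})+ta(2)z_\circ+e_{ll'},\\
(1-t(\kappa-d))z_l&=2td\,z_\circ+e_l,\\
(1-t\kappa)z_\circ&=e_\circ .
\end{aligned}
\end{equation}
Since $\lambda\kappa=\mu_1<1$ and $d\ge0$, the system is invertible, uniformly in $t\in[0,\lambda]$.

\subsection{Proof of Theorem~\ref{thm:reg}}

Call $N^{-j}\nu_0(M(\bar R^-))$, with $M$ a monomial, a \emph{term of weight} $3j+\deg M$. By Lemma~\ref{lem:apriori}, a term of weight $w$ is $O(N^{-w/5})$, and the same bound holds with $\nu_s$ in place of $\nu_0$. Consider the $\nu$-average of a polynomial in $\bar R$ and $\varepsilon$. Substitute $\bar R=\bar R^-+\varepsilon\varepsilon/N$ and apply Taylor's formula in $s$, using \eqref{eq:cav}. This writes the average as a finite combination of terms, up to any prescribed power of $1/N$.

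Let $M$ have degree $w-1\ge0$, and put $z_{ll'}=\nu_0(M(\bar R^-)\bar R^-_{ll'})$. By symmetry between the sites,
\[
\nu\big(M(\bar R)\bar R_{ll'}\big)=\nu\big(M(\bar R)(\varepsilon_l\varepsilon_{l'}-q)\big).
\]
Up to terms of weight at least $w+1$, the left side is $z_{ll'}$ and the right side is $t\sum'A_{ll',kk'}z_{kk'}$. By \eqref{eq:tri}, every term with a nonconstant monomial is thus a combination of terms of larger weight. After finitely many substitutions, only pure powers of $1/N$ and terms of arbitrarily large weight remain. So every such average has an expansion to all orders in $1/N$, uniformly in $t$, with coefficients continuous in $t$.

In particular $\nu(\varepsilon_1^2\varepsilon_l^2)=a(0)+q^2+O(1/N)$ for $l\in\{2,*\}$. For $M=\bar R_{1l}$, the only contribution of order $1/N$ is the source $e_{kk'}=A_{kk',1l}/N$. Indeed, the other terms reduce to powers $N^{-j}$ with $3j\ge4$. For this source, $Ne_{1l}=a(0)$, $Ne_1=Ne_l=\kappa+d$ and $Ne_\circ=\kappa$. Solving \eqref{eq:tri},
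\[
N\nu(\bar R_{1l}^2)=-\frac\kappa{1-t\kappa}+\frac{2(\kappa-d)}{1-t(\kappa-d)}+\frac{4a(1)-3a(2)}{(1-t\kappa)^2}+O\Big(\frac1N\Big).
\]
The restriction does not involve the noise, so integration by parts gives the exact identity
\[
\frac d{dt}\E\big[\Phi_t(q)+\log\pi_t\big]=\frac N2\nu(\bar R_{1*}^2)-\frac N4\nu(\bar R_{12}^2)-\frac12\nu(\varepsilon_1^2\varepsilon_*^2)+\frac14\nu(\varepsilon_1^2\varepsilon_2^2).
\]
Integrate over $[0,\lambda]$. The right side gives an expansion in $1/N$ with constant term $\psi_{\RS}$. The left side gives $C_N$ in the unrestricted case. In the restricted case it gives $C_N-\log2$ up to a negligible error, by Lemma~\ref{lem:apriori}. \qed

\section{Proof of Theorem~\ref{thm:sing}}

The four cases are exhaustive by Lemma~\ref{lem:order}. In (i)--(iii), we stop the interpolation just before $t=\lambda$, prove that the increments of $\Phi_t$ are asymptotically Gaussian, and apply Proposition~\ref{prop:var}.

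\subsection{A central limit theorem for the potential}

Define $\delta$ and $\omega$ by
\[
\text{(i) }\ \delta=\omega=1;\qquad\text{(ii) }\ \delta=N^{-1/(2p-2)},\ \omega=1;\qquad\text{(iii) }\ \delta=\omega=N^{-1/(2p-3)} .
\]
Let $\Lambda=\delta\sqrt{N\omega}$, which is the claimed order of $C_N$, and let $\tau_0=\Lambda/(N\delta^2)$. In (ii) and (iii), $\Lambda=N\delta^p$ and $\tau_0=\delta^{p-2}$. In all three cases,
\[
\gamma\in[\tfrac12,1],\qquad\tau_0^\gamma=1/\Lambda,\qquad\tau_0/\delta\le N^{-c},\qquad N\delta^3/\Lambda^3\le N^{-c}.
\]
Let $I=\cM$ in case (i), and $I=\{q\ge0:|q-q^*|\le2L\delta\}$ otherwise. In case (i), $q^*$ denotes any fixed element of $\cM$.

\begin{proposition}\label{prop:clt}
Let $k$ be a large enough constant and $\tau=L^k\tau_0$. Fix $J$. Uniformly over $q_0,\dots,q_J\in I$ and $|\alpha_j|\le L^4/\Lambda$ with $\sum\alpha_j=0$,
\begin{equation}\label{eq:clt}
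\log\E\exp\sum_j\alpha_j\Phi_t(q_j)=N\sum_j\alpha_jF(q_j)+\frac N2\Var\Big(\sum_j\alpha_jU(q_j)\Big)+o(1).
\end{equation}
Moreover $\E\Phi_t(q^*)=N\phi_{\RS}+o(\Lambda)$, and $\E\la(R_{1,2}-q)^2\ra_{t,\tau q}=o(\delta^2)$ for $q\in I$.
\end{proposition}

\begin{proof}
Below, $C$ denotes exponents that do not depend on $k$. Fix $k_0\ge12$, with $k_0\ge p$ in (ii) and (iii). For $\sigma=L^{k'}\tau_0$ with any fixed $k'\ge k_0$, all points of $I$ are $\sigma$-admissible, $\alpha_\sigma=c_0L^{\gamma k'}/\Lambda$, and $\Gamma\le L^C$. The last two assertions then follow from Theorem~\ref{thm:conc} with $k'=k$ and from \eqref{eq:guerra}.

Order the $q_j$ increasingly. We first show that $\cW_t=\cW_0+o(1)$ whenever $|\alpha_j|\le KL^4/\Lambda$. Fix $t'\le t$ and $\tau'=\lambda-t'$. Let $\Q$ and $v$ be given by Lemma~\ref{lem:tilt} at time $t'$, and put $H=D_{\KL}(\Q,\P)$. Then
\[
H=\sum_j\zeta_jA_j-\cW_{t'},\qquad A_j=\E_\Q\int_{\tau'q_{j-1}}^{\tau'q_j}u(v_\rho)\,d\rho-\frac{N\tau'}4(q_j^2-q_{j-1}^2).
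\]
Take $\sigma=L^{k_0}\tau_0$. The entropy inequality $\E_\Q V\le H+\log\E e^V$ and \eqref{eq:opt} give
\[
\alpha_\sigma A_j\le H+\cW_{t'}(\alpha_\sigma;q_j,q_{j-1}).
\]
Let $v'$ be the process attached to the reversed pair. Since $v$ is the conditional $\Q$-mean of $x^*$, we have $\E_\Q u(v)\ge\E_\Q u(v')$. The entropy inequality now gives
\[
-\alpha_\sigma A_j\le H+\cW_{t'}(\alpha_\sigma;q_{j-1},q_j).
\]
By \eqref{eq:heat2}, both two-point functionals are at most $L^C$. As $\sum|\zeta_j|\le\alpha_\sigma/2$, we conclude that $H\le L^C+2|\cW_{t'}|$.

Consider the joint law of the data in $\cF_{r_j}$ and two conditional samples of $x^*$. By the chain rule, its version under $\Q$ has divergence at most $2H$ from its version under $\P$. The entropy inequality and Theorem~\ref{thm:conc}, now with $\sigma=L^k\tau_0$, give $\E_\Q(R_j-q_j)^2\le K(\Gamma+H)/(N\alpha_\sigma\tau')$. By \eqref{eq:sumrule},
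\[
\Big|\frac{d\cW_{t'}}{dt'}\Big|\le\frac{KL^{4-\gamma k}}{\tau'}\big(L^C+|\cW_{t'}|\big)+o(1).
\]
By \eqref{eq:init} and \eqref{eq:init2}, $\cW_0$ equals the right side of \eqref{eq:clt}, and $|\cW_0|\le L^C$. Since $\int_0^tdt'/\tau'\le KL$, Gr\"onwall's lemma gives $\cW_t=\cW_0+o(1)$ for large $k$.

To deduce \eqref{eq:clt}, take $n_\pm=1\pm2\|\zeta\|_\infty$. Apply the two sides of \eqref{eq:sand} to the step functions $\zeta^\pm=\zeta/(n_\pm-\zeta)$, for which $n_\pm S=\sum\zeta_j\Delta_jf$. This gives
\[
n_+\cP(\zeta^+)\le\log\E\exp\sum_j\zeta_j\Delta_jf\le n_-\cP(\zeta^-).
\]
The changes of $\zeta$ and the factors $n_\pm$ are of relative size $O(L^4/\Lambda)$, so they change the right side of \eqref{eq:clt} by $o(1)$. They change the centering $\sum\zeta_jN\tau(q_j^2-q_{j-1}^2)/4$ by at most $L^CN\tau\delta\omega/\Lambda^2=L^C\tau/\delta=o(1)$.
\end{proof}

\subsection{Cases (i)--(iii)}

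Keep $\tau=L^k\tau_0$. In (ii) and (iii), set
\[
\Xi_N(z)=\frac{\Phi_t(q^*+\delta z)-\Phi_t(q^*)}\Lambda,\qquad G_N(z)=\Xi_N(z)-\frac N\Lambda\big(F(q^*+\delta z)-\phi_{\RS}\big).
\]
Then $\Xi_N(z)=G_N(z)-c_*z^p+o(1)$ uniformly for $|z|\le2L$. By \eqref{eq:clt}, the finite-dimensional Laplace transforms of $G_N$ converge to those of a centered Gaussian process $G$, which we now identify.

In (ii), the integrand of $U$ is continuous in $L^2$. Its variance at $\lambda q^*$ is $a(1)-a(2)+a(2)/4$, so $G(z)=\varsigma\xi z$. This variance is positive, because $P$ is not a point mass (point masses are regular). In (iii), the integrand is $x^*B_\rho+O(\rho)$ in $L^2$ as $\rho\to0$, and $x^*B$ has the covariance of Brownian motion. So $G(z)=\int_0^zB$. In both cases $\E\sup(G(z)-c_*z^p)$ is positive, and it is finite since $p\ge4$.

In (i), the vector $(\Phi_t(q)-\Phi_t(q^*))_{q\in\cM}/\sqrt N$ converges in the same sense to $(G_q-G_{q^*})$. For $q<q'$ we have $U(q')-U(q)=\frac12\int_{\lambda q}^{\lambda q'}(x^{*2}-(x^*-m_\rho)^2)d\rho$. Given $x^*$, this is a continuous function of the path $B$. It is nonconstant, since $m_\rho$ is strictly increasing in $y_\rho$. So it has positive variance, and $\E\max G_q>0$.

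\paragraph{Lower bound.}
Take finitely many points $q_j=q^*+\delta z_j$, or all of $\cM$ in case (i). Let $r'<r$ be two of the values $\tau q_j$, $\tau q^*$. The Gaussian Poincar\'e inequality gives
\[
\E\Var\big(f(t,r)-f(t,r')\mid x^*,Y^t\big)\le r'\E\big|\la x\ra_{t,r}-\la x\ra_{t,r'}\big|^2+(r-r')\E\big|\la x\ra_{t,r}\big|^2 .
\]
The posterior mean is a martingale in $r$, and $|\la x\ra|^2=N\la R_{1,2}\ra$. By Proposition~\ref{prop:clt}, the right side is therefore at most $KN\tau\delta\omega=o(\Lambda^2)$. So the conditional expectation in Proposition~\ref{prop:var} can be removed at a cost $o(\Lambda)$, and
\[
C_N\ge\E\max_j\big(\Phi_t(q_j)-\Phi_t(q^*)\big)-o(\Lambda).
\]
Letting $N\to\infty$, and then letting the $z_j$ fill a dense set, proves the lower bounds.

\paragraph{Upper bound in (ii) and (iii).}
Since $|\cG|\le N$, it suffices to bound the expected maximum of $\Xi_N(z)$ over $q^*+\delta z\in\cG$. Apply \eqref{eq:heat} with $q=q^*$ and $\alpha=1/\Lambda$. With $w=|q'-q^*|$,
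\[
F(q')-\phi_{\RS}+K\alpha\chi w^2\le K\delta^p-c\min(w^p,w^2).
\]
So $\cW_t(\alpha;q^*+\delta z,q^*)\le KL-cz^2$ at grid points with $|z|\ge1$. The last term of \eqref{eq:two} is then at most $K(\tau/\delta)z^2$, and hence $\log\E e^{\Xi_N(z)/2}\le KL-cz^2$. Thus the grid points with $|z|\ge L$ contribute $o(1)$.

For $|z|,|z'|\le2L$ and $|\theta|\le L^4$, equations \eqref{eq:clt} and \eqref{eq:init2} give
\[
\log\E e^{\theta(G_N(z)-G_N(z'))}\le K\theta^2(1+|z|+|z'|)(z-z')^2+1 .
\]
A union bound with $\theta=L^2$ lets us round the remaining grid points to a dyadic net of mesh about $L^{-3}$, at an expected cost $O(1/L)$. Let $V_i$ be the largest absolute increment of $G_N$ between neighboring dyadic points of level $i\ge1$ in $[n,n+1]$. Down to the mesh of the net, $\E\exp(2^{i+1}V_i)\le2^ie^{K(1+|n|)}$. By Jensen's and H\"older's inequalities,
\[
\E V_i\le K2^{-i}(i+|n|),\qquad\E\exp\max_{[n,n+1]}G_N\le e^{K(1+|n|)^3},
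\]
where the maximum is over the net. Since $p\ge4$, the second bound shows that the intervals with $|n|\ge n_0$ contribute arbitrarily little when $n_0$ is large, uniformly in $N$. The first bound reduces the other intervals to a fixed finite set, with an arbitrarily small error. Hence $\limsup C_N/\Lambda\le\E\sup_z(G(z)-c_*z^p)$.

\paragraph{Upper bound in (i).}
For $q_1\in\cG$, let $q$ be the nearest point of $\cM$. It suffices to show that the maximum of $(\Phi_t(q_1)-\Phi_t(q))_+$ has mean $o(\sqrt N)$. If $|q_1-q|\le L^{-2}$, use \eqref{eq:heat2} with $\sigma=L^2\tau_0$. It gives $\cW_t\le KL$, with $\alpha_\sigma=c_0L^2/\sqrt N$. By \eqref{eq:two} and a union bound, these points contribute $O(\sqrt N/L)$.

If $|q_1-q|>L^{-2}$, use \eqref{eq:heat} with $\alpha=N^{-1/2}$. For each $q'$, either $|q'-q_1|\ge L^{-2}/2$, or $q'$ is at distance at least $L^{-2}/2$ from $\cM$. In the latter case $\phi_{\RS}-F(q')\gg\tau$ by Lemma~\ref{lem:order}. So $\cW_t\le KL-L^{k-4}/16$, and by \eqref{eq:two} these points contribute $o(1)$. \qed

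\subsection{Case (iv)}

Here $\lambda=1$, $\gamma=0$ and $g(\rho)=\rho-6c_*\rho^2+O(\rho^3)$. Put
\[
\tau_1=L^{2/3}N^{-1/3},\qquad t_1=1-\tau_1,\qquad\bar q=L^{1/2}N^{-1/3}.
\]

\paragraph{The mean of $\Phi_{t_1}$.}
For $q\le\bar q$, choose $\rho\in[0,q]$ with $\rho-t_1g(\rho)=\tau_1q$. Then $\rho=q(1+o(1))$. Let $\tilde q=g(\rho)$, and follow the line $r=\rho-t\tilde q$ for $t\le t_1$. On this line $0\le r/\tau\le q$. Theorem~\ref{thm:conc} applies at the point $r/\tau$ with $\sigma=\tau$ and $\Gamma\le KL^{4/3}$. Since $N\tau\bar q^2\ge L^{5/3}$, it shows that $|R_{1,2}-\tilde q|\le4\bar q$ outside an event of probability $N^{-10}$.

Let $A=\E\la(R_{1,2}-\tilde q)^2\ra_{t,r}$. Formula \eqref{eq:cav} holds here with no restriction and with $\tilde q$ in place of $q$, and $\tilde q=g(r+t\tilde q)$. The constants \eqref{eq:a}, evaluated at $\rho$ and $\tilde q$, satisfy $a(0)=1+O(\bar q)$ and $a(1),a(2)=O(\bar q)$. By symmetry between the sites,
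\[
A=\frac1N\nu\big(\varepsilon_1\varepsilon_2(\varepsilon_1\varepsilon_2-\tilde q)\big)+\nu\big(\bar R^-_{12}(\varepsilon_1\varepsilon_2-\tilde q)\big).
\]
Expand the first average to order zero in $s$ and the second to order one. The cubic remainders are $O(\bar qA+N^{-2})$, and $\nu_0((\bar R^-_{12})^2)=A+O(\bar qA+\bar q/N)$. We get $A=(1+O(\bar q))/N+(t+O(\bar q))A$, that is,
\begin{equation}\label{eq:A}
NA=\frac1\tau+O\Big(\frac{\bar q}{\tau^2}\Big).
\end{equation}
Integrate \eqref{eq:guerra} and use $\rho^2\le t_1\tilde q^2+\tau_1q^2$. This yields
\begin{equation}\label{eq:mean}
\E\Phi_{t_1}(0)=\frac14\log\frac1{\tau_1}+O(1),\qquad\E\big[\Phi_{t_1}(q)-\Phi_{t_1}(0)\big]\le NF(\rho)+K\le K-cNq^3 .
\end{equation}
By data processing, $D_N\ge\E\Phi_{t_1}(0)=\frac1{12}L-O(\log L)$. For the upper bound we use Proposition~\ref{prop:var} at time $t_1$.

\paragraph{Grid points below $\bar q$.}
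By the filtering equation, $f(t_1,r)-f(t_1,0)$ is the sum of $\frac N2\int_0^r\la R_{1,2}\ra$ and a martingale with bracket $N\int_0^r\la R_{1,2}\ra$. Let $S(w)$ be the supremum over $q\le\min(w,\bar q)$ of the absolute deviation of $\Phi_{t_1}(q)-\Phi_{t_1}(0)$ from its mean. Let $w_0=(\tau_1/N)^{1/4}$, which exceeds $(N\tau_1)^{-1/2}$. Doob's inequality and \eqref{eq:A} give $\E S(w)^2\le KN\tau_1w^2$ for $w\ge w_0$. Split $[0,\bar q]$ dyadically, and use \eqref{eq:mean} and $(x-y)_+\le x^2/y$:
\[
\E\sup_{q\le\bar q}\big(\Phi_{t_1}(q)-\Phi_{t_1}(0)\big)\le K+\E S(w_0)+\sum_{j\ge0}\frac{\E S(2^{j+1}w_0)^2}{cN8^jw_0^3}\le K(N\tau_1^3)^{1/4}=K\sqrt L .
\]
There are at most $L$ points of $\cG$ in $[0,\bar q]$, so summing over them costs only $\log L$ more.

\paragraph{Grid points above $\bar q$.}
Let $q_1\in\cG$ exceed $\bar q$. Put $\eta=\min(1,q_1/\tau_1)$ and $\alpha=c_1\eta$, with $c_1$ small. For $q=0$, the supremum in \eqref{eq:heat} is at most $-c_2\eta\tau_1q_1^2$, where $c_2>0$ does not depend on $c_1$. By \eqref{eq:two},
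\[
\log\E e^{\frac\alpha2(\Phi_{t_1}(q_1)-\Phi_{t_1}(0))}\le KL-\Big(\frac{c_1c_2}2-c_1^2\Big)N\tau_1q_1^2\eta^2\le-cL^{4/3}.
\]
Hence the maximum of $(\Phi_{t_1}(q_1)-\Phi_{t_1}(0)+L)_+$ over these points has mean $o(1)$. As $|\cG|\le e^L$, they contribute $O(1)$ to the upper bound in Proposition~\ref{prop:var}. Altogether, $D_N\le\frac1{12}L+K\sqrt L$. \qed

\appendix
\section{Appendix}

We prove Lemma~\ref{lem:order}. Let $Z(y,\rho)=\int e^{yx-\rho x^2/2}dP(x)$ and $h=Z\log Z-\rho^2/(4\lambda)$, so that
\[
\sqrt{2\pi\rho}\,F(\rho/\lambda)=\int_{\mathbb R}h(y,\rho)e^{-y^2/(2\rho)}dy .
\]
If $|\mathrm{Im}\,y|$ and $|\mathrm{Im}\,\rho|$ are below a small $\epsilon$, the integrand of $Z$ has argument in $(-\pi/4,\pi/4)$. So $h$ is holomorphic there, with $|h|\le Ke^{K|y|}$ for bounded $\rho$. Thus $F$ is analytic on $(0,\infty)$. It tends to $-\infty$, so it is not constant. It remains to show that its Taylor series at $0$ is not zero; this also prevents maximizers from accumulating at $0$.

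Write $h=\sum_jh_j(y)\rho^j$ for small $\rho$, where $|h_j(y)|\le K^{j+1}e^{K|y|}$. The functions $H_j(u)=(h_j(\sqrt{2u})+h_j(-\sqrt{2u}))/\sqrt2$ are holomorphic on the convex domain $\Omega=\{|\mathrm{Im}\sqrt{2u}|<\epsilon\}$, which contains $[0,\infty)$. Substitute $u=y^2/2$, and recall that multiplying a Laplace transform by $\rho$ amounts to taking a primitive. For small $\rho$ we obtain
\[
\sqrt{2\pi\rho}\,F(\rho/\lambda)=\int_0^\infty e^{-u/\rho}\,\frac{H(u)}{\sqrt u}\,du,\qquad
H(u)=H_0(u)+\sum_{j\ge1}\frac{u^j}{(j-1)!}\int_0^1\frac{(1-w)^{j-1}}{\sqrt w}H_j(wu)\,dw .
\]
The function $H$ is holomorphic on $\Omega$ and grows at most exponentially. By Watson's lemma, the Taylor coefficients of $F$ at $0$ are nonzero multiples of those of $H$. If they all vanished, then $H\equiv0$. Then $F$ would vanish near $0$, and hence everywhere, a contradiction. \qed

\end{document}
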